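# A Stable Reflectionless Perfectly Matched Layer for Every Periodic Discrete Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfectly matched layers (PMLs) without numerical reflection are known for a few scalar finite difference schemes. This paper constructs one for every energy-conserving linear wave equation with a finite stencil on a periodic grid, in any dimension and with any number of components. The layer encloses a bounded domain, edges and corners included, and has a fixed stencil and a fixed number of auxiliary fields. It reproduces the free solution exactly. It damps waves according to their group velocity, so backward waves cause no instability. We prove a polynomial growth bound that is uniform in the domain and the layer. At regular frequencies, we prove that the truncation error is exponentially small for all time. The results extend to leapfrog time stepping, including Yee's scheme, under the unchanged CFL condition.

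## 1. Introduction

A perfectly matched layer [1, 2] is an artificial medium that surrounds a computational domain, admits outgoing waves without reflection, and damps them. Discretization normally spoils the matching. Chern [3] showed that it need not. By continuing the solutions of the second-order scheme for the scalar wave equation to a discrete complex domain, he obtained a layer whose numerical reflection is exactly zero. His argument is tied to that scheme. He asked for a treatment of higher-order schemes, non-separable schemes and Yee's scheme, and for a proof of stability.

A general theory faces two obstacles.

- Coordinate stretching damps a wave according to the sign of its phase velocity. It therefore amplifies *backward waves*, whose group velocity has the opposite sign [6]. These are common in anisotropic and periodic media.
- A layer that follows the group velocity must, in general, depend on every component of the wave vector. The layers of different faces then interact where they cross, and the corner equations need be neither local nor stable.

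This paper overcomes both obstacles for all periodic schemes at once. The main observation is that, modulo the dispersion relation, a multiple of the group velocity is a difference operator that looks only forward in every coordinate. Discrete analytic continuation by such an operator is triangular, and its restriction to a stretching path is local even in the corners.

### 1.1. Main Results

#### 1.1.1. Setup

Let $(\tau^mU)(x)=U(x+m)$ for $x,m\in\mathbb Z^d$. Consider a vector-valued field $U(t,x)$ satisfying

$$ iM\,\partial_tU=HU+f,\qquad M=\sum_m M_m\tau^m,\quad H=\sum_m H_m\tau^m . \tag{1}$$

The sums are finite and their coefficients are matrices. The symbols $M(k)$, $H(k)$, obtained by replacing $\tau^m$ with $e^{ik\cdot m}$, are Hermitian for real $k$, and $M(k)>0$. Nothing else is assumed.

A second-order equation $M_1\partial_t^2V=-W^*WV$ takes this form with

$$M=\begin{pmatrix}M_1&0\\0&I\end{pmatrix},\qquad H=\begin{pmatrix}0&W^*\\W&0\end{pmatrix}. \tag{2}$$

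Thus (1) covers conservative finite difference, finite element and discontinuous Galerkin schemes of any order on periodic meshes. The medium may be anisotropic or periodic.

Put $L(\omega,k)=\omega M(k)-H(k)$. Plane waves $e^{i(k\cdot x-\omega t)}u$ with real $k$ correspond to $L(\omega,k)u=0$. Let $\omega_0$ be the largest value of $|\omega|$ among them, and fix $\omega_*>\omega_0$.

Section 2 attaches three objects to (1):

- a dispersion polynomial $D(\omega,k)$, whose roots are the frequency bands without repetition;
- a nonzero polynomial $p(\omega)$;
- a basis of the lattice.

All coordinates refer to this basis. A *box* is therefore a parallelepiped in the original coordinates. Every bounded set lies in a box of comparable diameter.

A *profile* is a family of damping coefficients $\sigma_\alpha(i)\in[0,\sigma_*]$, $1\le\alpha\le d$, $i\in\mathbb Z$. A nonzero coefficient is called a *wall*, and sits between the planes $x_\alpha=i$ and $x_\alpha=i+1$. Walls of the same direction must be at least $R$ apart. Their positions and strengths are otherwise arbitrary. A *physical domain* is a box $\Omega$ such that $\sigma_\alpha(i)=0$ whenever $x_\alpha-R\le i<x_\alpha+R$ for some $x\in\Omega$.

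Constants $C,c>0$ never depend on the profile, on $\Omega$, or on the size of the computational domain.

#### 1.1.2. The Discrete PML Equations

With $\Phi_0=U$, the layer is the system

$$ iM\,\partial_tU=HU+\sum_{l=0}^PB_l\Phi_l+f,\qquad \partial_t\Phi_l=\gamma(\Phi_{l-1}-\Phi_l),\quad 1\le l\le P. \tag{3}$$

**Theorem 1.1 (Reflectionless layer).** *For every equation (1) there are a lattice basis, integers $R,P$, numbers $\gamma,\sigma_*>0$, and, for every profile, operators $B_0,\dots,B_P$ with the following properties.*

*(a) The $B_l$ have range and norm at most $C$. Their rows at $x$ vanish unless a wall separates $x$ from a point of its stencil.*

*(b) Suppose that $f(t)$ and $MU(0)$ are supported in a physical domain $\Omega$, and that $\Phi_l(0)=0$ for $l\geq 1$. Then the solutions of (3) and (1) coincide in $\Omega$ for all $t\ge0$.*

*(c) Every plane wave of (1) continues to a solution of (3) with*

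$$U=e^{i(k\cdot x-\omega t)}u\prod_{\alpha=1}^d\ \prod_{0\le i<x_\alpha}\rho_\alpha(\sigma_\alpha(i)),\qquad \rho_\alpha(\sigma)=\frac1{1+\sigma q_\alpha(\omega,k)}.$$

*Here $q_\alpha$ is given by (7), and for $x_\alpha<0$ the inner product means $\prod_{x_\alpha\le i<0}\rho_\alpha^{-1}$. Suppose $\sigma>0$, $p(\omega)\ne0$ and $\partial_\omega D(\omega,k)\ne0$. Then $|\rho_\alpha(\sigma)|$ is less than, equal to, or greater than $1$ according as the $\alpha$-component of the group velocity is positive, zero, or negative.*

So waves decay in the direction in which their energy travels. The auxiliary fields are needed only near the walls.

#### 1.1.3. Stability

As in [3], we truncate periodically. If the profile has period $N$, then (3) acts on the finite torus $(\mathbb Z/N)^d$.

**Theorem 1.2 (Stability).** *On $\mathbb Z^d$ and on every such torus, every solution of (3) with $f=0$ satisfies*

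$$\sum_{l=0}^P\|\Phi_l(t)\|_{\ell^2}\le C(1+t)^{d+1}\sum_{l=0}^P\|\Phi_l(0)\|_{\ell^2},\qquad t\geq 0 .$$

The data are arbitrary and may lie inside the layer.

#### 1.1.4. Decay Rate and Residual Waves

Call $\omega\in(-\omega_*,\omega_*)$ *regular* if $p(\omega)\neq0$, and if $\partial_\omega D\ne0$ and $\nabla_kD\ne0$ at every real $k$ with $D(\omega,k)=0$. The last two conditions say that no distinct bands meet at $\omega$ and that no wave has zero group velocity.

Suppose that distinct bands meet at only finitely many frequencies. Then all but finitely many frequencies are regular, by the semialgebraic Sard theorem. This is the case for every scalar second-order equation and for Yee's grid in vacuum.

**Theorem 1.3 (Residual waves).** *Let $I$ be a compact set of regular frequencies. Let the profile have period $N$, and assume that*

$$S=\min_\alpha\sum_{i=0}^{N-1}\sigma_\alpha(i)\ge\sqrt N .$$

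*Let $f$ be supported in $\Omega$ and be a Schwartz function of $t\in\mathbb R$ with spectrum in $I$. Let $U$ solve (3) on the torus and let $U^{\rm free}$ solve (1) on $\mathbb Z^d$, both starting from rest at $t=-\infty$. Then for $x\in\Omega$,*

$$\|U(\cdot,x)-U^{\rm free}(\cdot,x)\|_{L^2(\mathbb R)}\le C_I\,N\,e^{-c_IS^2/N}\sum_{y\in\Omega}\|f(\cdot,y)\|_{L^2(\mathbb R)} .$$

For a box of side $N_0$ and $n_w$ walls of full strength per direction, one may take $N=N_0+(n_w+1)R$. The exponent is then of order $n_w^2/(N_0+n_w)$. The error thus decays exponentially in the thickness of the layer. A tolerance $\epsilon$ is reached with thickness $O\big(\sqrt{N_0\log(N_0/\epsilon)}+\log(N_0/\epsilon)\big)$.

#### 1.1.5. Leapfrog Time Stepping

**Theorem 1.4 (Fully discrete layer).** *Let $\omega_0\Delta t<1$, and take $\omega_*<1/\Delta t$. The leapfrog scheme for (1) has a layer*

$$iM\,\frac{U^{n+1}-U^{n-1}}{2\Delta t}=HU^n+\sum_{l=0}^PB_lU^{n-l}+f^n \tag{4}$$

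*for which Theorems 1.1–1.3 hold, with these readings:*

- *time is the step number;*
- *a wave $e^{-in\theta}$ is assigned $\omega=\sin\theta/\Delta t$, and group velocities are those of the fully discrete scheme;*
- *in Theorem 1.1(b), the fields start from rest.*

*For systems of the form (2), the layer preserves the staggering in time. It is thus a layer for Yee's scheme with step $2\Delta t$.*

#### 1.1.6. Summary of Main Results

Every periodic conservative scheme has a local, stable, exactly reflectionless layer around a bounded domain. This is an existence theorem with an explicit construction. The constants depend on the scheme, are not optimized, and are not claimed to be uniform under mesh refinement. We report no numerical experiments.

### 1.2. Related Work

The closest work is [3], from which we take the extension of the field to extra lattice directions, its restriction to a path, and the periodic truncation. Hojas, Pérez-Arancibia and Sánchez [4] extended Chern's layer to higher-order differences. Du, Li and Zhang [5] extended it to peridynamic stencils. Both retain Chern's damping factor, which sees only the normal wave number, and the evidence for stability in this line of work is numerical.

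Bécache, Fauqueux and Joly [6] identified the backward-wave instability. The failure of coordinate stretching in periodic media is discussed in [7]. Stable layers have been found for particular convective, dispersive and anisotropic equations [8, 9, 10]; see also the review [11]. These layers are matched before discretization. For discrete boundary conditions, the experiments in [12] show that stable treatments of the individual sides can become unstable when joined at corners.

Three further ideas have earlier sources. Copies of a wave equation linked by a recursion appear in the double absorbing boundary method [13]. Products $\partial_\omega D\,\partial_{k_\alpha}D$ occur as fluxes in the Leray–Gårding energy method. Deforming the Brillouin zone to continue a Green's function goes back to Gérard [14], and is done along the group velocity in [15].

To our knowledge, the one-sided representation of Section 2.2, the locality result of Section 3 and the uniform estimates of Section 4 are new.

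## 2. Preliminaries

Write $z_\alpha=e^{ik_\alpha}$, $\partial_\alpha=\partial/\partial k_\alpha$ and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are componentwise. "Polynomial" means a polynomial in $\omega$ and $z^{\pm1}$.

### 2.1. The Dispersion Polynomial

**Lemma 2.1.** *There are a scalar polynomial $D$ and a matrix polynomial $A$ with $AL=LA=D\cdot I$. For real $(\omega,k)$, $D$ is real and $A$ is Hermitian. For real $k$, the roots of $D(\cdot,k)$ are the plane-wave frequencies, and they are simple for almost every $k$.*

*Proof.* Let $\mathfrak m(\omega)$ be the minimal polynomial of $E=M^{-1}H$ over the field $\mathbb C(z)$. It is a monic factor of the characteristic polynomial. By Gauss's lemma its coefficients lie in $\mathbb C[z^{\pm1},1/\det M]$.

For real $k$, the matrix $E(k)$ is diagonalizable with real eigenvalues, and these are the roots of $\mathfrak m$. Hence $\mathfrak m$ has real coefficients there. The square-free part of $\mathfrak m$ annihilates $E(k)$ for all real $k$, and so identically. Thus $\mathfrak m$ is square-free, and its discriminant is not identically zero.

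Put $D=(\det M)^l\mathfrak m$ and $A=DL^{-1}$. The expression $\mathfrak m(\omega)(\omega-E)^{-1}$ is a polynomial in $\omega$ and $E$. Therefore $D$ and $A$ are polynomials for large $l$. At real points, $A$ is Hermitian where $L$ is invertible, and elsewhere by continuity. ∎

### 2.2. A One-Sided Group Velocity

Expand $D=\sum_mp_m(\omega)z^m$. Choose a primitive integer linear form $\ell_1$ that is injective on the exponents occurring in $D$, and let $m_0$ be the exponent that minimizes it. Complete $\ell_1$ to a basis $\ell_1,\dots,\ell_d$ of the dual lattice, and add a large multiple of $\ell_1$ to each of $\ell_2,\dots,\ell_d$. Use these forms as coordinates. Every other exponent $m$ of $D$ then satisfies

$$m-m_0\ge\mathbf 1. \tag{5}$$

Set $p=p_{m_0}$, $p^*(\omega)=\overline{p(\bar\omega)}$ and $h=p-z^{-m_0}D$. By (5), every exponent of $h$ is at least $\mathbf 1$. Yet $h=p$ on $\{D=0\}$. Define

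$$g_\alpha=-(p^*p)^K\,\partial_\omega D\,\partial_\alpha D,\qquad \tilde g_\alpha=-(p^*h)^K\,\partial_\omega D\,\partial_\alpha D,\qquad w=(p^*p)^K(\partial_\omega D)^2. \tag{6}$$

Take $K\geq1$ so large that all exponents of all $\tilde g_\alpha$ are at least $\mathbf 1$. Choose $r\ge1$ so that these exponents, and those of $M$ and $H$, have sup norm at most $r$. Put $R=4dr$. We record three facts:

- the exponents of $\tilde g_\alpha$ lie in $[1,r]^d$;
- $\tilde g_\alpha-g_\alpha$ is a polynomial multiple of $D$;
- at real points $g$ is real and $w\ge0$, and at a simple real root of $D$ we have $g=w\nabla_k\omega$.

To obtain a causal operator, let $\beta=(1-i\omega/\gamma)^{-1}$ and

$$q_\alpha=\vartheta(\omega)\,\tilde g_\alpha=\sum_mq_{\alpha,m}(\omega)z^m,\qquad \vartheta=\beta^{K'}. \tag{7}$$

Here $K'$ exceeds the $\omega$-degree of $\tilde g$, and $\gamma$ is so large that $|\vartheta-1|\le\frac12$ for $|\omega|\le\omega_*$. Since $\omega=i\gamma(\beta^{-1}-1)$, each $q_{\alpha,m}$ is a polynomial in $\beta$ without constant term. In particular it is bounded for $\operatorname{Im}\omega\ge0$.

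Let $\Gamma$ bound $|g|$ for real $k$ and real $|\omega|\le\omega_*$. We take $\sigma_*\le1$ so small that

$$\sigma_*\sum_m|q_{\alpha,m}|e^{|m|_1}\le\tfrac12,\qquad \log|1+\sigma\vartheta g_\alpha|=\theta\,\sigma g_\alpha\ \text{ with }\theta\in[\tfrac14,2]. \tag{8}$$

The second condition is required for $0\le\sigma\le\sigma_*$, real $|g_\alpha|\le\Gamma$ and $|\vartheta-1|\le\frac12$. It follows from $\log|1+\zeta|=\operatorname{Re}\zeta+O(|\zeta|^2)$. We will decrease $\sigma_*$ finitely many more times.

## 3. Derivation of the Discrete PML Equations

Fix $\omega$ with $\operatorname{Im}\omega\ge0$.

### 3.1. Discrete Analytic Continuation

A function $\varphi(x,j)$ of a site $x\in\mathbb Z^d$ and a *level* $j\in\mathbb Z^d$ is called *holomorphic* if

$$\varphi(\cdot,j)=\big(1+\sigma_\alpha(j_\alpha)\,q_\alpha(\tau)\big)\,\varphi(\cdot,j+e_\alpha)\qquad\text{for all }j,\alpha. \tag{9}$$

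This relation replaces the discrete Cauchy–Riemann equation of [3]. For $j\le j'$, let $\#(j,j')$ count the walls $(\alpha,i)$ with $j_\alpha\le i<j'_\alpha$, and put

$$Q_{j,j'}=\prod_\alpha\prod_{j_\alpha\le i<j'_\alpha}\big(1+\sigma_\alpha(i)q_\alpha\big).$$

This is a polynomial in $z$ whose exponents have sup norm at most $r\#(j,j')$. Extend the definition to all pairs by $Q_{j,j'}Q_{j',j''}=Q_{j,j''}$.

By (8), each $Q_{j,j'}$ is a power series in $z$ that converges absolutely for $|z_\alpha|\le e$. It has constant term $1$, and its exponents lie in the additive cone

$$\mathcal C=\{m\in\mathbb Z^d:\ 0\le m_{\alpha'}\le r\,m_\alpha\ \text{for all }\alpha,\alpha'\}.$$

Every bounded function $\varphi(\cdot,0)$ therefore has a unique holomorphic extension with bounded levels. It satisfies $\varphi(\cdot,j)=Q_{j,j'}(\tau)\varphi(\cdot,j')$.

### 3.2. The Stretching Path

The PML field will be the diagonal $\hat U(x)=\varphi(x,x)$. To write an equation for it, we must recover the off-diagonal values $\varphi(x+m,x)$ from the diagonal ones.

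For $y\in\mathbb Z^d$, let $\varphi_y$ be the holomorphic function whose levels are supported in $y-\mathcal C$ and whose diagonal is $\varphi_y(x,x)=\delta_{xy}$. It exists and is unique. Indeed, its level $\chi=\varphi_y(\cdot,y)$ is determined on $y-\mathcal C$ by the triangular recursion

$$\chi(x)=\delta_{xy}-\sum_{m\ne0}\big([z^m]Q_{x,y}\big)\,\chi(x+m). \tag{10}$$

The other levels are $Q_{j,y}(\tau)\chi$, and all the sums involved are finite. Define

$$y^-=y-R\mathbf 1,\qquad\psi_y=\varphi_y(\cdot,y^-),\qquad Z_m(x,y)=\varphi_y(x+m,x)\quad(|m|_\infty\le r).$$

**Proposition 3.1 (Locality).**

*(a) $\psi_y(x)=0$ for $|x-y|_\infty>dr$. If $\#(y^-,y)=0$, then $\psi_y=\delta_y$.*

*(b) $Z_m(x,y)=0$ for $|x-y|_\infty>r(R+r+1)$.*

*(c) The values of $\psi_y$ and $Z_m$ are polynomials in boundedly many of the numbers $\sigma_\alpha(i)q_{\alpha,m'}$. Their degrees and coefficients are bounded in terms of $d$ and $r$.*

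*(d) Every holomorphic $\varphi$ with bounded levels satisfies*
$$\varphi(x+m,x)=\sum_yZ_m(x,y)\varphi(y,y).$$

*Proof.* See Appendix A. ∎

For example, take $d=1$ and a single wall of strength $\sigma$ between $0$ and $1$. The operators $Z_{\pm1}$ then differ from $\tau^{\pm1}$ only in

$$(Z_1\hat U)(0)=\hat U(1)+\sigma(q\hat U)(1),\qquad (Z_{-1}\hat U)(1)=\hat U(0)-\sigma(q\hat U)(0).$$

### 3.3. The Equations in the Time Domain

Replace each shift in $L$ by $Z_m$:

$$G(\omega)=\sum_m(\omega M_m-H_m)\,Z_m(\omega).$$

By Proposition 3.1(d), a vector-valued holomorphic $\varphi$ with bounded levels and diagonal $\hat U$ satisfies

$$(G\hat U)(x)=\big(L\varphi(\cdot,x)\big)(x). \tag{11}$$

Without walls, $Z_m=\tau^m$. By (7) and Proposition 3.1(c), the entries of $Z_m-\tau^m$ are therefore polynomials in $\beta$ of bounded degree, without constant term, and with coefficients $O(\sigma_*)$. Using $\omega\beta=i\gamma(1-\beta)$, we obtain

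$$G(\omega)=L(\omega,\tau)-\sum_{l=0}^P\beta^lB_l,\qquad\|B_l\|\le C\sigma_*. \tag{12}$$

This defines the operators $B_l$. The construction commutes with translations of the profile, so periodic profiles give periodic operators. With $\hat U(\omega)=\int_0^\infty e^{i\omega t}U\,dt$ and vanishing auxiliary data, system (3) becomes

$$G(\omega)\hat U=\hat f+iMU(0). \tag{13}$$

*Proof of Theorem 1.1(a), (c).* If no wall separates $x$ from $x+m$, then $Z_m(x,y)=\varphi_y(x+m,x+m)=\delta_{x+m,y}$. Together with (12) and Proposition 3.1(b), this proves (a).

For (c), apply (11) to $\varphi(x,j)=Q_{j,0}(k)e^{ik\cdot x}u$ and set $\Phi_l=\beta^lU$. At a plane wave $D=0$, so $q_\alpha=\vartheta g_\alpha=\vartheta w\,\partial_\alpha\omega$ when the root is simple. Under the stated hypotheses $w>0$, and (8) gives the claim. ∎

## 4. The Green's Function of the Layer

### 4.1. An Integral Representation

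Let $\eta=\operatorname{Im}\omega>0$. Then $L(\omega,\tau)$ is invertible on $\ell^2$. By Proposition 3.1(a), all levels of $\varphi_y$ are summable, so $L^{-1}\varphi_y$, taken level by level, is holomorphic with bounded levels. Call its diagonal $\mathcal G(\cdot,y)$. By (11), $G\,\mathcal G(\cdot,y)=\delta_yI$.

Since $\varphi_y(\cdot,x)=Q_{x,y}Q_{y,y^-}\psi_y$, we have

$$\mathcal G(x,y)=\frac1{(2\pi)^d}\int_{[0,2\pi]^d}e^{ik\cdot(x-y)}\,Q_{x,y}(k)\,J_y(k)\,L(\omega,k)^{-1}\,dk, \tag{14}$$

$$J_y(k)=Q_{y,y^-}(k)\sum_{x'}\psi_y(x')e^{ik\cdot(y-x')}.$$

By Proposition 3.1 and (8), $J_y$ is holomorphic and bounded by $C$ for $|\operatorname{Im}k|\le1$. If $x$ and $y$ lie in a physical domain, then $Q_{x,y}=J_y=1$. In that case

$$\mathcal G(x,y)=L(\omega,\tau)^{-1}(x,y). \tag{15}$$

### 4.2. Deformation of the Contour

Write $x-y=|x-y|\,\nu$ with $\nu$ a unit vector. Consider the $|x_\alpha-y_\alpha|$ indices $i$ with $\min(x_\alpha,y_\alpha)\le i<\max(x_\alpha,y_\alpha)$. Let $\lambda_\alpha$ be the average of $\sigma_\alpha(i)$ over these indices, and let $\Lambda_\alpha(k)$ be the average of $\log|1+\sigma_\alpha(i)q_\alpha(k)|$. Both are zero if $x_\alpha=y_\alpha$. Put $\mu=\sum_\alpha\lambda_\alpha\nu_\alpha^2$. Then

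$$\big|e^{ik\cdot(x-y)}Q_{x,y}(k)\big|=\exp\big(-(x-y)\cdot(\operatorname{Im}k+\Lambda(k))\big). \tag{16}$$

**Proposition 4.1.** *Let $|\omega|\le\omega_*$ and $\eta>0$. Then*

$$|\mathcal G(x,y)|\le C\eta^{-1}e^{-c\eta|x-y|}.$$

*If also $\operatorname{Re}\omega\in I$, a compact set of regular frequencies, and $\mu>0$, then*

$$|\mathcal G(x,y)|\le C_I\,\mu^{-1}e^{-c_I\mu|x-y|}.$$

*Of the factor $\vartheta$, the proof uses only $|\vartheta-1|\le\frac12$ and (8).*

*Proof.* For real $\xi$, abbreviate $g=g(\operatorname{Re}\omega,\xi)$ and $g_\perp=g-(g\cdot\nu)\nu$. For $0\le a\le\frac14$ and $0\le b\le b_*$, define

$$T(\xi)=b\Big(\Gamma\big(|g|^2\nu-(g\cdot\nu)g\big)-|g_\perp|^2g\Big)+a\nu .$$

With $V=|g|^2|g_\perp|^2$, direct calculation gives

$$T\cdot\nu\ge a,\qquad T\cdot g=-bV+a\,g\cdot\nu,\qquad|T|\le2b\Gamma\sqrt V+a. \tag{17}$$

On $|\operatorname{Im}k|\le1$, both $\Lambda$ and its gradient are $O(\sigma_*)$. Take $b_*$ and $\sigma_*$ small, and let $s\in[0,1]$. By the contraction principle and the implicit function theorem, the equation

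$$\kappa+s\Lambda(\xi+i\kappa)=T(\xi) \tag{18}$$

has a unique solution with $|\kappa|\le1$. This solution is periodic in $\xi$, is smooth in $(\xi,s,b,a)$, and satisfies $|\nabla_\xi\kappa|\le C$. We use the contours $k=\xi+i\kappa(\xi)$. The following lemma, proved in Appendix B, keeps them away from the singularities of $L^{-1}$.

**Lemma 4.2.** *If $b_*$ and $\sigma_*$ are small enough, the following holds at every point of every such contour. Let $\langle u,M(\xi)u\rangle=1$ and $\delta=|L(\omega,k)u|$. Then:*

*(i) $a+\delta\ge c_1\eta$;*

*(ii) $a+\delta\ge c_{1,I}\,\mu$, provided $\operatorname{Re}\omega\in I$, $s=1$ and $b=b_*$.*

Start from the real contour $s=b=a=0$. Increase $s$ to $1$, and then $b$ to $b_*$. By (i), $L$ stays invertible. Now increase $a$ to $c_1\eta/2$ for the first estimate, or to $c_{1,I}\mu/2$ for the second. We may assume that these numbers are at most $\frac14$. By the lemma, $L$ still stays invertible, and $\|L^{-1}\|\le C/a$ on the final contour.

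The integrand of (14) is a closed holomorphic $d$-form, so the integral is unchanged by this deformation. By (16), (17) and (18), the factor in (16) is at most $e^{-a|x-y|}$ on the final contour. The Jacobian is bounded, and both estimates follow. ∎

### 4.3. Matching, Stability and Residual Waves

*Proof of Theorem 1.2.* We first show that, on $\mathbb Z^d$ and on the torus,

$$\|G(\omega)^{-1}\|\le C(1+\eta^{-d-1})\qquad(\eta>0). \tag{19}$$

For $|\omega|\ge\omega_*$ we have $\|L^{-1}\|\le C/|\omega|$ and $\|G-L\|\le C\sigma_*|\omega|$. A Neumann series gives (19) when $\sigma_*$ is small.

For $|\omega|\le\omega_*$, Proposition 4.1 and Schur's test show that $\mathcal G$ is a right inverse on $\ell^2(\mathbb Z^d)$ with norm at most $C\eta^{-d-1}$. Because this bound is locally uniform, the set where $G$ is invertible is closed in the upper half-plane. It is also open and nonempty, so it is the whole half-plane.

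On the torus, the kernel

$$\mathcal G_N(x,y)=\sum_{m\in\mathbb Z^d}\mathcal G(x,y+Nm) \tag{20}$$

is a right inverse of a square matrix and obeys the same bound. This proves (19).

Now write (3) as $i\partial_t\boldsymbol\Phi=\mathcal A\boldsymbol\Phi$, where $\|\mathcal A\|\le C$. In the resolvent equation, eliminate $\Phi_1,\dots,\Phi_P$ using $|\beta|\le1$. This gives

$$\|(\omega-\mathcal A)^{-1}\|\le C(1+\|G^{-1}\|)\qquad(\eta>0).$$

So the spectrum of $\mathcal A$ lies in the closed lower half-plane. Express $e^{-it\mathcal A}$ as a Cauchy integral over a rectangle. Put its top side on $\eta=1/(1+t)$, and its other sides at distance at least $1$ from the disc $|\omega|\le\|\mathcal A\|$. Then (19) gives $\|e^{-it\mathcal A}\|\le C(1+t)^{d+1}$. ∎

*Proof of Theorem 1.1(b).* We have just seen that $\mathcal G$ is the kernel of $G^{-1}$ for $|\omega|\le\omega_*$, $\eta>0$. By (15) and analyticity, $G^{-1}$ and $L^{-1}$ agree on $\Omega\times\Omega$ throughout the upper half-plane. By (13) and uniqueness of the Laplace transform, the impulse responses of (3) and (1) agree on $\Omega\times\Omega$. Duhamel's formula finishes the proof. ∎

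*Proof of Theorem 1.3.* Let $x,y\in\Omega$ and $m\ne0$, and put $\Delta=x-y-Nm$. No wall separates $x$ from $y$, so the pair $(x,y+Nm)$ has $\lambda_\alpha|\Delta_\alpha|\ge S|m_\alpha|$. Since $\lambda_\alpha\le1$,

$$\mu|\Delta|^2=\sum_\alpha\lambda_\alpha\Delta_\alpha^2\ge S^2|m|^2 .$$

Also $|\Delta|\le CN|m|$. Hence $\mu\ge cS^2/N^2\geq c/N$ and $\mu|\Delta|\ge cS^2|m|/N$.

For $\operatorname{Re}\omega\in I$ and small $\eta>0$, formulas (15) and (20) and Proposition 4.1 now give

$$|\mathcal G_N(x,y)-L^{-1}(x,y)|\le C_IN\sum_{m\ne0}e^{-c_IS^2|m|/N}\le C_INe^{-c_IS^2/N}. \tag{21}$$

Let $F(t)$ be the difference of the two impulse responses on $\Omega\times\Omega$. It vanishes for $t<0$ and grows at most polynomially. By Plancherel's theorem and (21), $(e^{-\eta t}F)*f$ obeys the asserted bound, uniformly for small $\eta$. As $\eta\downarrow0$ it converges pointwise to $F*f=U-U^{\rm free}$. Fatou's lemma completes the proof. ∎

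Theorem 1.4 is proved in Appendix C.

## 5. Conclusion

Exact matching at the discrete level needs neither separability nor the absence of backward waves. Periodicity, a finite stencil and conservation of energy suffice. Under these hypotheses the layer can be made local and stable around a bounded domain, with discrete or continuous time.

Several questions remain open. The faces of our box are fixed by the condition (5), and we do not know whether arbitrary faces can be allowed. Theorem 1.3 excludes frequencies at which distinct bands cross, as happens along the acoustic axes of anisotropic solids, although matching and stability hold there too. A practical version would need damping that stays effective under mesh refinement. Meshes that are non-periodic outside the physical domain are not covered.

## Appendix A. Proof of Proposition 3.1

In this appendix $|\cdot|$ is the sup norm. Walls of one direction are at least $R=4dr$ apart. Hence $\#(y^-,y)\le d$, and

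$$r\,\#(j,y)\le rd\lceil t/R\rceil\le t/2\qquad\text{if } j\le y \text{ and } t=|y-j|\ge R. \tag{A.1}$$

**Step 1.** *If $j\le x$ and $\varphi_y(x,j)\ne0$, then $|y-x|\le r\,\#(j,y)$.*

The support condition gives $j\le x\le y$. We use induction on $|y-j|_1$. If $j=x$, then $x=y$ and there is nothing to prove. Otherwise choose $\alpha$ with $j_\alpha<x_\alpha$. By (9),

$$\varphi_y(x,j)=\varphi_y(x,j+e_\alpha)+\sigma_\alpha(j_\alpha)\sum_mq_{\alpha,m}\,\varphi_y(x+m,j+e_\alpha).$$

Some term on the right is nonzero, and $j+e_\alpha\le x\le x+m$. If it is the first term, apply the induction hypothesis directly. If it is another, then $(\alpha,j_\alpha)$ is a wall. In that case

$$|y-x|\le r+r\#(j+e_\alpha,y)=r\#(j,y).$$

**Step 2: proof of (a).** Suppose $\psi_y(x)\ne0$ for some $x$ with $t=|y-x|>dr$. Choose such an $x$ with $|y-x|_1$ minimal.

Step 1 rules out $x\ge y^-$, so $t>R$. Put $j=\min(x,y^-)$ componentwise, so that $|y-j|=t$. By (A.1) and Step 1, $\varphi_y(x,j)=0$. On the other hand,

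$$\varphi_y(x,j)=\big(Q_{j,y^-}(\tau)\psi_y\big)(x)=\psi_y(x)+\sum_{m\geq\mathbf 1,\ |m|\le t/2}c_m\,\psi_y(x+m)$$

for some coefficients $c_m$. Each point $x+m$ has distance at least $t/2>dr$ from $y$. If $\psi_y(x+m)\neq0$, then $x+m\le y$ and $|y-x-m|_1<|y-x|_1$, which contradicts minimality. So the sum vanishes and $\psi_y(x)=0$, a contradiction.

In particular $\psi_y$ is supported in $\{x\ge y^-\}$. If $\#(y^-,y)=0$, Step 1 reduces this support to $\{y\}$, where $\psi_y(y)=1$.

**Step 3: proof of (b) and (c).** Suppose $\varphi_y(x+m,x)\ne0$ with $|m|\le r$, and put $t=|y-x|$.

If $x\le y^-$, then $\varphi_y(\cdot,x)=Q_{x,y^-}(\tau)\psi_y$. By (A.1) and part (a), $t\le r+t/2+dr$. Hence $t\le2r(d+1)\le R$.

Otherwise $x_\alpha>y_\alpha-R$ for some $\alpha$. The vector $y-x-m\in\mathcal C$ then has an entry less than $R+r$. So all its entries are less than $r(R+r)$, and $t\le r(R+r+1)$. This proves (b).

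By (a) and (b), the nonzero values of $\psi_y$ and $Z_m$ are obtained from (10) and $\varphi_y(\cdot,j)=Q_{j,y}(\tau)\chi$ using only sites and walls within a bounded distance of $y$. This takes boundedly many additions and multiplications, which proves (c).

**Step 4: proof of (d).** First let $\varphi(\cdot,0)=\delta_{y'}$. The difference

$$\varphi'=\varphi-\sum_y\varphi(y,y)\varphi_y$$

is a locally finite sum. It is holomorphic, its levels are supported in $y'-\mathcal C$, and its diagonal is zero.

If $\varphi'(\cdot,0)\neq0$, take a maximal point $x$ of its support. Then $\varphi'(x,x)=(Q_{x,0}(\tau)\varphi'(\cdot,0))(x)=\varphi'(x,0)\ne0$, a contradiction. So $\varphi'=0$, and (d) holds for this $\varphi$.

By (b) and (8), both sides of (d) are absolutely convergent linear combinations of the values of $\varphi(\cdot,0)$. The general case follows. ∎

## Appendix B. Proof of Lemma 4.2

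Put $\varepsilon=\eta+|\kappa|+\delta$, and note that $\varepsilon\le C$. Below, $L,M,A,D,g,w$ and their derivatives are evaluated at the real point $(\operatorname{Re}\omega,\xi)$ unless an argument is shown. Thus $Lu=O(\varepsilon)$. Define the bounded real vector $v$ by $v_\alpha=-\langle u,\partial_\alpha L\,u\rangle$. Constants are independent of small $\sigma_*$ and $b_*$ until these are fixed in Step 4.

**Step 1: energy balance.** Expand $L(\omega,k)$ about the real point, and take the imaginary part of $\langle u,L(\omega,k)u\rangle$. This gives

$$\eta=\kappa\cdot v+O(\delta+\varepsilon|\kappa|). \tag{B.1}$$

In particular, $\varepsilon\le C(|\kappa|+\delta)$.

**Step 2: the group velocity.** Apply the identity $AL=D$ and its first derivatives to $u$:

$$D=O(\varepsilon),\qquad AMu=(\partial_\omega D)u+O(\varepsilon),\qquad A(\partial_\alpha L)u=(\partial_\alpha D)u+O(\varepsilon).$$

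Pair the last identity with $Mu$. Since $A$ is Hermitian and $\partial_\omega D$ is real,

$$\partial_\alpha D=\langle AMu,\partial_\alpha L\,u\rangle+O(\varepsilon)=-(\partial_\omega D)\,v_\alpha+O(\varepsilon).$$

Therefore

$$g=wv+O(\varepsilon). \tag{B.2}$$

No separation of the bands has been used here.

**Step 3: the damping.** Since $\tilde g-g$ is a multiple of $D$, we have $q_\alpha(\omega,k)=\vartheta g_\alpha+O(\varepsilon)$. Averaging the second condition in (8) gives

$$\Lambda_\alpha(k)=\lambda_\alpha\big(\theta_\alpha g_\alpha+O(\varepsilon)\big),\qquad\theta_\alpha\in[\tfrac14,2].$$

Put $Y=s\sum_\alpha\lambda_\alpha g_\alpha^2$. Since $s\lambda_\alpha|g_\alpha|\le\sqrt{\sigma_*Y}$, we obtain

$$|s\Lambda|\le C\sqrt{\sigma_*Y}+C\sigma_*\varepsilon,\qquad s\Lambda\cdot g\ge\tfrac18Y-C\varepsilon^2. \tag{B.3}$$

Recall that $\kappa=T-s\Lambda$. For small $\sigma_*$, Step 1, (17) and (B.3) yield

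$$\varepsilon^2\le C\big(\sigma_*Y+b^2V+a^2+\delta^2\big). \tag{B.4}$$

**Step 4: the main inequality.** Multiply (B.1) by $w$ and use (B.2):

$$w\eta=\kappa\cdot g+O(w\delta+\varepsilon^2).$$

Insert $\kappa=T-s\Lambda$, and use (17), (B.3), $|g|\le C(w+\varepsilon)$ and $\eta^2\le\varepsilon^2$. The result is

$$\eta(w+\eta)+\tfrac18Y+bV\le C\big((a+\delta)w+a^2+\varepsilon^2\big).$$

Substitute (B.4). Fix $\sigma_*$ and $b_*$ so small that the terms $C\sigma_*Y$ and $Cb^2V$ are absorbed on the left. Then

$$\eta(w+\eta)+Y+bV\le C(a+\delta)(w+a+\delta). \tag{B.5}$$

**Proof of (i).** If $a+\delta\le c_1\eta$ with $c_1\le1$, the right side of (B.5) is at most $Cc_1\eta(w+\eta)$. Since $\eta>0$, this is impossible when $Cc_1<1$.

**Proof of (ii).** The quantities $w,a,\delta$ are bounded and $b=b_*$ is fixed. So (B.4) and (B.5) give

$$Y+V+\varepsilon^2\le C(a+\delta).$$

By regularity and compactness, $|D|+|g|\ge2c_I$ on $I\times\mathbb R^d$. Since $D=O(\varepsilon)$, there is $c_I'>0$ such that $a+\delta\le c_I'$ implies $|g|\ge c_I$. In that case write

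$$|g|^2\nu=\big(|g|^2\nu-(g\cdot\nu)g\big)+(g\cdot\nu)g .$$

The first term has norm $\sqrt V$. Taking the squared norm with weights $\lambda_\alpha\le1$, we get

$$c_I^4\mu\le2V+2\Gamma^2Y\le C(a+\delta).$$

In the remaining case, $a+\delta>c_I'\ge c_I'\mu$. ∎

## Appendix C. Proof of Theorem 1.4

**The filter.** Use the generating function $\sum_nU^n\zeta^n$. The leapfrog operator becomes $L(\omega(\zeta),\tau)$, where

$$\omega(\zeta)=\frac{i(\zeta^{-1}-\zeta)}{2\Delta t},\qquad \operatorname{Im}\omega(\zeta)=\frac{(|\zeta|^{-2}-1)\operatorname{Re}\zeta}{2\Delta t}.$$

Since $\omega_*\Delta t<1$, the set $\{|\zeta|\le1,\ |\omega(\zeta)|\le\omega_*\}$ consists of two disjoint closed Jordan regions $\mathcal D_\pm\subset\{\pm\operatorname{Re}\zeta>0\}$. They are the images of half-discs under $\zeta=i\omega\Delta t\pm\sqrt{1-\omega^2\Delta t^2}$.

By Runge's theorem, there is a polynomial $\vartheta(\zeta)$, divisible by $\zeta^{K'}$, with $|\vartheta\mp1|\le\frac12$ on $\mathcal D_\pm$. Replacing it by its odd part, we may assume that it is odd. Set

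$$q_\alpha=\vartheta(\zeta)\,\tilde g_\alpha(\omega(\zeta),z).$$

This is a polynomial in $\zeta$ vanishing at $0$, so (8) holds on the closed unit disc for small $\sigma_*$. Section 3 then gives $G=L-\sum_{l=0}^P\zeta^lB_l$, which is the scheme (4).

**The estimates.** On $\mathcal D_+$, Proposition 4.1 applies with $\eta\ge c(1-|\zeta|)$.

On $\mathcal D_-$, replace $(\omega,H)$ by $(-\omega,-H)$, with dispersion polynomial $D(-\omega,k)$. This changes the signs of $L$ and $\tilde g$. Since $q=(-\vartheta)(-\tilde g)$, the proposition applies again.

Elsewhere in the punctured disc $|\omega|\geq\omega_*$, and the Neumann series applies. As in Section 4.3, it follows that $G^{-1}$ is holomorphic in the unit disc, with

$$\|G(\zeta)^{-1}\|\le C(1-|\zeta|)^{-d-1}.$$

Cauchy's estimate on $|\zeta|=1-1/(n+2)$ bounds its $n$-th Taylor coefficient by $C(1+n)^{d+1}$. Arbitrary starting values act as a source during boundedly many steps. This proves stability.

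Identity (15) gives exact matching. For the residual waves, apply (21) on a compact neighbourhood of $I$ consisting of regular frequencies, and use Parseval's identity on the circle.

A wave $e^{-in\theta}$ has group velocity $\nabla_k\omega/\cos\theta$. At such a wave, $\operatorname{Re}\vartheta$ has the sign of $\cos\theta$. Hence Theorem 1.1(c) holds as well.

**Staggering.** For (2), conjugation by $\operatorname{diag}(I,-I)$ changes the sign of $M^{-1}H$. So $D$ is even or odd in $\omega$, and $\tilde g$ is odd in $\omega$ by (6). Both $\omega(\zeta)$ and $\vartheta(\zeta)$ are odd in $\zeta$, so $q$ and the $Z_m$ are even in $\zeta$.

The diagonal blocks of $G$ are therefore odd in $\zeta$, and its off-diagonal blocks are even. Thus (4) closes on the first component at even steps and the second at odd steps. This is Yee's staggering [16]. ∎
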